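\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Bc}{\overline{\mathbb{B}}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A geometric Carleson condition in the ball]{A geometric Carleson condition for interpolation\\ in the ball of $\C^n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a closed subset of the unit sphere of $\C^n$. We show that all the separated sequences which approach $E$ admissibly are $H^\infty(\B)$ interpolating if and only if they are all dual bounded, and if and only if every Hausdorff limit of images of $E$ under automorphisms of the ball is polynomially convex. These sequences are then $H^p(\B)$ interpolating, with the linear extension property, for $1\le p\le\infty$. The same geometric condition characterizes the interpolation sets for holomorphic H\"older functions of order less than $1/2$. In this range it extends Dyn'kin's theorem from the disc to the ball.
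\end{abstract}
\maketitle

\section{Introduction.}

Throughout, $\B$ is the open unit ball of $\C^n$, $\Sp$ is its boundary and $H^p(\B)$, $1\le p\le\infty$, are its Hardy spaces. For $a\in\B$ we write $\varphi_a$ for the involutive automorphism of $\B$ which exchanges $0$ and $a$, and we put
\[
r_a:=(1-|a|^2)^{1/2},\qquad \kappa_a(z):=\frac{1-|a|^2}{1-\ip za}.
\]
Thus $\kappa_a^n$ is the Cauchy kernel, normalized to equal $1$ at $a$. The function $d(z,w):=|1-\ip zw|^{1/2}$ satisfies the triangle inequality on $\Bc$ and is a metric on $\Sp$ \cite[5.1.2]{Rudin}. The letter $E$ always denotes a nonempty closed subset of $\Sp$, and $d_E(z):=\min_{\zeta\in E}d(z,\zeta)$.

\begin{Definition}
A sequence $S\subset\B$ is \emph{separated} if $\inf_{a\ne b}|\varphi_a(b)|>0$, where $a,b$ run through $S$. It is \emph{dual bounded} in $H^p(\B)$ if $H^p(\B)$ contains a bounded family $\{\rho_a\}_{a\in S}$ with $\rho_a(b)=\delta_{ab}\,r_a^{-2n/p}$ for $a,b\in S$.
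\end{Definition}

\begin{Definition}
A sequence $S$ is $H^p(\B)$ \emph{interpolating} if each $\lambda\in\ell^p(S)$ admits an $f\in H^p(\B)$ with $f(a)=\lambda_ar_a^{-2n/p}$ on $S$. It has the \emph{linear extension property} (LEP) if $f$ can be given by a bounded linear operator applied to $\lambda$.
\end{Definition}

For $n=1$, the theorems of Carleson \cite{Carleson} and of Shapiro and Shields \cite{SS} identify interpolation with dual boundedness, and both with a geometric condition: $S$ is separated and $\sum r_a^{2n}\delta_a$ is a Carleson measure. For $n\ge2$ this condition is necessary, by Varopoulos \cite{Var72} and Thomas \cite{Thomas}, but not sufficient. Berndtsson \cite{Bern} proved that $\inf_a\prod_{b\ne a}|\varphi_a(b)|>0$ is sufficient and not necessary; see \cite{Mal} for recent work on this product condition. Amar \cite{AmarLin,AmarCar} proved that dual boundedness in $H^p(\B)$ gives $H^q(\B)$ interpolation with the LEP for $1\le q<p$. His hypothesis is not geometric, and his conclusion does not reach $H^\infty(\B)$.

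We obtain a necessary and sufficient geometric condition by treating at once all the sequences which approach a given part of the sphere.

\begin{Definition}
For $\alpha>1$ let $\Gamma_\alpha(E):=\{z\in\B:\ d_E(z)^2<\alpha(1-|z|^2)\}$ be the union of the admissible regions with vertex in $E$. A sequence lies \emph{over} $E$ if it is contained in some $\Gamma_\alpha(E)$.
\end{Definition}

This turns out to be tied to an interpolation problem on the boundary.

\begin{Definition}
Let $0<s<1$. Let $A^s$ be the space of the functions which are holomorphic in $\B$, continuous on $\Bc$, and satisfy $|F(z)-F(w)|\le Cd(z,w)^s$ on $\Bc$. Let $\mathrm{Lip}_s(E)$ be the space of the functions on $E$ which satisfy this inequality on $E$. We call $E$ an \emph{interpolation set} for $A^s$ if $A^s|_E=\mathrm{Lip}_s(E)$.
\end{Definition}

By a theorem of Stein \cite{Stein}, $A^s$ is the usual holomorphic H\"older class of order $s/2$. In the disc, Dyn'kin \cite{Dynkin} proved that the interpolation sets are the porous sets. In the ball, smooth interpolation was obtained on complex tangential manifolds by Hakim and Sibony \cite{HS} and by Chaumat and Chollet \cite{CC}, and on sets of small dimension by Bruna and Ortega \cite{BO}. The extension operators of \cite{BO} and of Gudayol \cite{Gud} rest on a \emph{holomorphic distance function}, whose modulus is comparable to a power of $d_E$. To our knowledge, for $n\ge2$ neither the interpolation sets nor the sets which have such a function have been characterized.

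Our condition is the following one. As usual $\widehat L$ denotes the polynomial hull of $L$.

\begin{Definition}
Let $\mathcal L(E)$ be the closure, in the Hausdorff metric, of the family $\{\varphi(E):\varphi\in\mathrm{Aut}(\B)\}$. We say that $E$ is \emph{uniformly polynomially convex} if $\widehat L=L$ for every $L\in\mathcal L(E)$.
\end{Definition}

For $n=1$ this says that no $L\in\mathcal L(E)$ is the whole circle, that is, $E$ is porous. Let $\beta:=-i\partial\db\log(1-|z|^2)$ be the invariant K\"ahler form.

\begin{Theorem}\label{main}
The following properties of a nonempty closed set $E\subset\Sp$ are equivalent.
\begin{enumerate}
\item[(i)] $E$ is uniformly polynomially convex.
\item[(ii)] Every separated sequence over $E$ is $H^\infty(\B)$ interpolating.
\item[(iii)] Every separated sequence over $E$ is dual bounded in $H^\infty(\B)$.
\item[(iv)] $E$ is an interpolation set for $A^s$ for one, or equivalently for every, $s\in\,]0,1[$.
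\item[(v)] There is a holomorphic function $h$ in $\B$ with $C^{-1}d_E\le|h|\le Cd_E$.
\item[(vi)] For each $\alpha$ there is a bounded continuous plurisubharmonic function $\psi$ in $\B$ with $i\partial\db\psi\ge\beta$ on $\Gamma_\alpha(E)$.
\end{enumerate}
When they hold, every separated sequence over $E$ is $H^p(\B)$ interpolating with the LEP for $1\le p\le\infty$, and the extension in {\rm(iv)} can be made linear.
\end{Theorem}

Every sequence lies over the closure of its radial projection. So the theorem contains a sufficient condition for a single sequence.

\begin{Corollary}
Let $S$ be separated. If the closure of $\{a/|a|:\ a\in S,\ a\neq0\}$ is uniformly polynomially convex, then $S$ is $H^p(\B)$ interpolating with the LEP for $1\le p\le\infty$.
\end{Corollary}

The theorem does not characterize individual interpolating sequences: already in the disc such a sequence need not lie over a porous set. Also, we prove the necessity of (i) for $p=\infty$ only.

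Several ideas below come from earlier work. Testing a condition on all the limits of a set goes back to Beurling. Bounded plurisubharmonic functions with large Hessians are the tool of Catlin \cite{Catlin} and Sibony \cite{Sibony}. The localization of the minimal solution of $\db$ in Lemma~\ref{dbar} uses the device of Berndtsson and Charpentier \cite{BC}. Unions of interpolating sequences were treated by Varopoulos \cite{Var71}, and the role of (v) is that of \cite{Dynkin,BO}. The main new step leads from the qualitative condition (i) to sup-norm estimates for $\db$ without any loss.

\section{Sequences over a closed set.}

We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. We fix $M:=n+2$ and set $B(a,t):=\{z\in\B:|\varphi_a(z)|<t\}$. For $z,w\in\Bc$ and $a\in\B$ we have, see \cite[2.2.2]{Rudin},
\begin{gather}
|z-w|\le\sqrt2\,d(z,w),\qquad 1-|z|\le d(z,w)^2,\label{elem}\\
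d(\varphi_a(z),\varphi_a(w))=\frac{r_a\,d(z,w)}{d(z,a)\,d(w,a)}.\label{mob}
\end{gather}
In particular $d(z,a)\ge r_a/\sqrt2$ and $|\kappa_a(z)|=r_a^2/d(z,a)^2\le2$. Since $d_E(z)\le d(z,a)+d_E(a)$, we also get
\begin{equation}\label{far}
r_a+d_E(z)\lesssim d(z,a)\qquad\text{for } a\in\Gamma_\alpha(E),\ z\in\Bc .
\end{equation}

\begin{Lemma}\label{count}
Let $S$ be a separated sequence over $E$ and $S_j:=\{a\in S:\ 2^{-j-1}<r_a\le2^{-j}\}$. For $N\ge2n+1$, $j\ge0$ and $z\in\Bc$,
\[
\sum_{a\in S_j}\Big(\frac{r_a}{d(z,a)}\Big)^N\lesssim\big(1+2^jd_E(z)\big)^{2n+1-N}.
\]
\end{Lemma}

\begin{proof}
For a small $t_0$ the balls $B(a,t_0)$, $a\in S_j$, are disjoint and have volume $\simeq2^{-(2n+2)j}$. Let $t\ge1$. The balls with $d(z,a)\le2^{-j}t$ lie in a set $\{w:\ 1-|w|\lesssim4^{-j},\ d(z,w)\lesssim2^{-j}t\}$, whose volume is $\lesssim4^{-j}(2^{-j}t)^{2n}$. Hence there are $\lesssim t^{2n}$ of them. Summing over dyadic values of $t$ settles the case $N=2n+1$, and \eqref{far} gives the other cases.
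\end{proof}

\begin{Lemma}\label{interp}
Let $0<s\le1$. Suppose that for each $a\in\B$ there is a holomorphic function $g_a$ in $\B$ such that
\begin{equation}\label{ga}
g_a(a)=1,\qquad |g_a(z)|\le C\,(d_E(z)/r_a)^s,
\end{equation}
with $C$ independent of $a$. Then every separated sequence $S$ over $E$ is $H^p(\B)$ interpolating with the LEP for $1\le p\le\infty$.
\end{Lemma}

\begin{proof}
Put $G_a:=g_a\kappa_a^M$ for $a\in S$. Lemma~\ref{count} gives
\[
\sum_{a\in S}|G_a|\lesssim\sum_{j\ge0}(2^jd_E)^s(1+2^jd_E)^{-3}\lesssim1 .
\]
For $a,b\in S$ we have $d_E(b)\lesssim r_b$, so that
\[
|G_a(b)|\lesssim(r_b/r_a)^s|\kappa_a(b)|^s=(1-|\varphi_a(b)|^2)^{s/2}.
\]
A separated sequence is a finite union of sequences whose separation constant is as close to $1$ as we wish. We can therefore split $S$ into subsequences $S^1,\dots,S^k$ such that
\[
\sum_{a\in S^i\setminus\{b\}}|G_a(b)|^2\le\tfrac12\qquad(b\in S^i).
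\]
By the Neumann series, the matrix $(G_a(b)^2)_{b,a\in S^i}$ has an inverse $(t_{ab})$ with $\sum_b|t_{ab}|\le2$. For $b\in S^i$ let $F_b:=\sum_{a\in S^i}t_{ab}G_a^2$. Then $F_b(b')=\delta_{bb'}$ for $b'\in S^i$, and $\sum_b|F_b|\lesssim1$.

For $a\ne b$ in $S$, the functions $\ell_{ab}:=\ip{\varphi_a}{\varphi_a(b)}/|\varphi_a(b)|^2$ are uniformly bounded, vanish at $a$ and equal $1$ at $b$. Set
\[
P_a:=G_a\prod_{i=1}^k\Big(1-\sum_{b\in S^i\setminus\{a\}}F_b\,\ell_{ab}\Big).
\]
Then $P_a(b)=\delta_{ab}$ on $S$ and $|P_a|\lesssim|G_a|$. Hence $\sum_a|P_a|\lesssim1$, and $\lambda\mapsto\sum\lambda_aP_a$ is an extension operator for $p=\infty$.

By \eqref{far}, $|P_a(z)|\lesssim(r_a/d(z,a))^{2n+3}$, and so $\|P_a\|_1\lesssim r_a^{2n}$. For $p<\infty$, H\"older's inequality gives
\[
\Big|\sum_a\lambda_ar_a^{-2n/p}P_a\Big|^p\lesssim\sum_a|\lambda_a|^pr_a^{-2n}|P_a| .
\]
Integrating over spheres, we see that $\lambda\mapsto\sum\lambda_ar_a^{-2n/p}P_a$ is bounded from $\ell^p$ to $H^p(\B)$.
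\end{proof}

The next two lemmas lead from dual boundedness to the geometry of $E$.

\begin{Lemma}\label{dual}
Property {\rm(iii)} implies property {\rm(vi)}.
\end{Lemma}

\begin{proof}
\emph{One sequence.} Let $S$ have dual functions with $\|\rho_a\|_\infty\le C$, and suppose that the balls $B(a,1/4)$, $a\in S$, are disjoint. The function
\[
u:=\sup_{a\in S}|\rho_a|^2|\varphi_a|^2
\]
is bounded, continuous and plurisubharmonic, being the supremum of a bounded, locally equicontinuous family. Put $t_1:=1/(4C)$ and $t_2:=t_1/(4C)$. For $a\in S$ the Schwarz lemma gives $|\rho_a-1|\le2C|\varphi_a|$, and $|\rho_b|\le C|\varphi_a|$ if $b\ne a$. Thus
\[
\tfrac14|\varphi_a|^2\le u\le C^2|\varphi_a|^2\qquad\text{where }|\varphi_a|\le t_1 .
\]
On each $B(a,t_1)$ replace $u$ by $\max\big(u,\ \frac18|\varphi_a|^2+\frac1{16}t_1^2\big)$. This changes nothing near the boundary of that ball, and on $B(a,t_2)$ the maximum is the second term. We obtain a bounded continuous plurisubharmonic function with $i\partial\db u\gtrsim\beta$ on $\bigcup_aB(a,t_2)$. The radius $t_2$ depends only on $C$.

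\emph{Uniformity.} Cover $\Gamma_\alpha(E)$ by balls $B(a,1/2)$ whose centers form a separated sequence in $\Gamma_\alpha(E)$. Split the centers into finitely many sequences, in each of which the balls $B(a,3/4)$ are disjoint. Since we may add the resulting functions, it is enough to treat one such sequence $(a_i)$.

Let $X$ be the compact metrizable space of all the sequences $x=(x_i)$ in $\{|y|\le1/2\}$, with the product topology. For $x\in X$ the sequence $S_x:=\{\varphi_{a_i}(x_i)\}$ lies over $E$, and the balls of radius $1/4$ about its points are disjoint. By (iii), $X$ is the union of the sets
\[
X_C:=\{x:\ S_x\text{ has dual functions of norm}\le C\},\qquad C=1,2,\dots
\]
They are closed by Montel's theorem. By Baire's theorem some $X_C$ has an interior point, so it contains all the $x$ with prescribed coordinates $x_1,\dots,x_{i_0}$. Consequently, for every $y$ with $|y|\le1/2$, the sequence $\{\varphi_{a_i}(y)\}_{i>i_0}$ has dual functions of norm at most $C$.

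Choose finitely many $y$ such that the balls $B(y,t_2)$ cover $\{|y|\le1/2\}$, and add the corresponding functions $u$. The sum satisfies $i\partial\db u\gtrsim\beta$ on $\bigcup_{i>i_0}B(a_i,1/2)$. Adding $|z|^2$ takes care of the remaining balls, and a large multiple of the result is the required $\psi$.
\end{proof}

Automorphisms of $\B$ are holomorphic near $\Bc$, so $\varphi(\widehat L)=\widehat{\varphi(L)}$ for a compact $L\subset\Sp$. Moreover $\widehat L\cap\Sp=L$. We use Rossi's local maximum principle in its plurisubharmonic form \cite{Rossi,Stout}: \emph{if $0<R<1$ and $u$ is plurisubharmonic near $K:=\widehat L\cap\{|z|\le R\}\neq\emptyset$, then the maximum of $u$ on $K$ is attained on $K\cap\{|z|=R\}$.}

\begin{Lemma}\label{hull}
Suppose that there is a bounded continuous function $\psi$ on $\Gamma_{16}(E)$ with $i\partial\db\psi\ge\beta$. Then $E$ is uniformly polynomially convex.
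\end{Lemma}

\begin{proof}
For a compact $L\subset\Sp$ let $N(L)$ be the set of the $z\in\B$ such that $\varphi_z(L)$ has $d$-diameter greater than $1/2$. Clearly $N(\varphi(L))=\varphi(N(L))$ for every automorphism $\varphi$. If $z\notin\Gamma_{16}(E)$ and $\eta,\eta'\in E$, then \eqref{mob} and the triangle inequality give
\[
d(\varphi_z(\eta),\varphi_z(\eta'))\le\frac{r_z}{d(z,\eta)}+\frac{r_z}{d(z,\eta')}\le\frac12 .
\]
Hence $N(E)\subset\Gamma_{16}(E)$. On the other hand, if $z\in\widehat L\cap\B$, then $\varphi_z(L)$ has $d$-diameter at least $1$. Indeed its hull contains $0$, and the polynomial $1-\ip{\cdot}{\eta}$, with $\eta\in\varphi_z(L)$, equals $1$ at $0$.

Suppose that $L=\lim\Phi_j(E)$, with $\Phi_j\in\mathrm{Aut}(\B)$, is not polynomially convex. After applying an automorphism we may assume that $0\in\widehat L$. Fix $R<1$. By the last remark, for large $j$,
\[
K:=\widehat L\cap\{|z|\le R\}\subset N(\Phi_j(E))\subset\Phi_j(\Gamma_{16}(E)).
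\]
As $\beta$ is invariant, $\psi\circ\Phi_j^{-1}+\log(1-|z|^2)$ is plurisubharmonic near $K$. The local maximum principle yields $\inf\psi\le\sup\psi+\log(1-R^2)$. This is false when $R$ is close to $1$.
\end{proof}

\section{The main result.}

We shall solve $\db$ on a domain which is slightly larger than the ball, except at the points of $E$. For $z\in\C^n$ put $z^*:=z/\max(1,|z|)$ and $d_E(z):=d_E(z^*)$. For $0<c\le1/4$ let
\[
U_c:=\{z\in\C^n:\ |z|<1+c\,d_E(z)^2\}.
\]
This open set contains $\Bc\setminus E$, and $d_E>0$ on it. We give it the continuous Hermitian metric
\[
\|X\|_z^2:=\frac{|X|^2}{d_E(z)^2}+\frac{|\ip Xz|^2}{d_E(z)^4}.
\]
The associated $(1,1)$-form is denoted by $\omega$, and the dual norm by $|\cdot|_\omega$. Finally let $\mathcal R:=\{t\zeta:\ \zeta\in E,\ 0\le t<1\}\subset\Gamma_2(E)$.

\begin{Lemma}\label{geom}
{\rm(a)} There is a pseudoconvex open set $\Omega$ with $U_{c/4}\subset\Omega\subset U_c$.

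{\rm(b)} For $w\in\Bc\setminus E$, the ellipsoid $D_w:=\{z:\ \|z-w\|_w<c/20\}$ is contained in $U_{c/4}$ and has volume $\simeq d_E(w)^{2n+2}$. If $z\in D_w$ and $\zeta\in E$, then $\frac12\le d(z^*,\zeta)^2/d(w,\zeta)^2\le2$.

{\rm(c)} For $a\in\mathcal R$ and $z\in U_c$,
\[
\tfrac12\le\frac{|1-\ip za|}{d(z^*,a)^2}\le\tfrac32,\qquad|\varphi_a(z)-\varphi_a(z^*)|\le8c,\qquad|\partial\log\kappa_a|_\omega\lesssim1 .
\]

{\rm(d)} If $z,w\in U_c$ satisfy $d_E(z)\simeq d_E(w)$ and $d(z^*,w^*)\lesssim d_E(w)$, then $\|\cdot\|_z\simeq\|\cdot\|_w$ and $\|z-w\|_w\lesssim1$. If $z,w\in\Bc$, $w\notin E$ and $d(z,w)\le d_E(w)$, then $\|z-w\|_w\le4d(z,w)/d_E(w)$.
\end{Lemma}

\begin{proof}
(a) Let $\Omega$ be the complement of the union of the complex hyperplanes $\{\ip z\zeta=t\}$, where $\zeta\in\Sp$ and $t\ge1+c\,d_E(\zeta)^2$. This union is closed. Every boundary point of $\Omega$ lies on a hyperplane which misses $\Omega$, so $\Omega$ is pseudoconvex. Taking $\zeta=z^*$ and $t=|z|$ shows that $\Omega\subset U_c$. Suppose that a point $z\in U_{c/4}$ lies on one of the hyperplanes. Then $|z|\ge t\ge1$ and
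\[
d(z^*,\zeta)^2=1-t/|z|\le|z|-1<d_E(z)^2/4 .
\]
Hence $d_E(\zeta)\ge d_E(z)/2$ and $|z|\ge t\ge1+\frac c4d_E(z)^2$, a contradiction.

(b) Let $r:=d_E(w)$, $\theta:=c/20$ and $z=w+X\in D_w$. Then $|z|^2\le1+3\theta r^2$, so $|z-z^*|\le\frac32\theta r^2$. For $\zeta\in E$, by \eqref{elem},
\[
|\ip{z^*-w}\zeta|\le|z-z^*|+|\ip Xw|+|X|\,|\zeta-w|\le4\theta\,d(w,\zeta)^2 .
\]
This proves the last claim. It gives $d_E(z)^2\ge r^2/2$, whence $z\in U_{c/4}$. The volume is computed directly, using $r^2+|w|^2\simeq1$.

(c) Let $a=t\zeta$ with $\zeta\in E$. Since $|1-x|\le2|1-tx|$ for $|x|\le1$, we have $d_E(z)^2\le2d(z^*,a)^2$, and so $|z-z^*|\le2c\,d(z^*,a)^2$. This gives the first estimate. It also gives the second, because $\varphi_a(z)=(a-T_az)/(1-\ip za)$ with $T_a$ linear and $\|T_a\|\le1$. For the third, note that $|z-a|\lesssim d(z^*,a)$, and hence
\[
|\ip Xa|\le|\ip Xz|+|X|\,|z-a|\lesssim\|X\|_z\,d(z^*,a)^2 .
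\]

(d) For $z,w\in\Bc$ we have $|z-w|\le\sqrt2d(z,w)$ and $|\ip{z-w}w|\le d(z,w)^2+1-|w|^2\le3d(z,w)^2$. All the claims follow from this and from $|z-z^*|\le c\,d_E(z)^2$.
\end{proof}

For $w\in U_c$ choose $\zeta_w\in E$ with $d(w^*,\zeta_w)=d_E(w)$, and put
\[
b(w):=\big(1-\tfrac12d_E(w)^2\big)\zeta_w\in\mathcal R .
\]
With $r=d_E(w)$ and $b=b(w)$ we have
\begin{equation}\label{bw}
r^2/2\le r_b^2\le r^2,\qquad d(w^*,b)\le2r,\qquad d(z,b)^2\ge r^2/2\quad(z\in\Bc).
\end{equation}

In the next three lemmas $E$ is uniformly polynomially convex. The first one fixes $c$.

\begin{Lemma}\label{barrier}
There are $c,\varepsilon,C>0$ with the following property. For each $w\in U_c$ there is a holomorphic function $Q_w$ in $U_c$ such that $Q_w(w)=1$, $|Q_w|\le C$, and
\[
|Q_w(z)|\le\tfrac12\quad\text{if}\quad d_E(z)\le\varepsilon\,d_E(w)\quad\text{or}\quad d(z^*,w^*)\ge d_E(w)/\varepsilon .
\]
\end{Lemma}

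\begin{proof}
The pairs $(L,y)\in\mathcal L(E)\times\Bc$ with Euclidean distance $\mathrm{dist}(y,L)\ge1/81$ form a compact set. For each pair, $y\notin L=\widehat L$, so some polynomial $P$ has $|P(y)|>1$ and $|P|<1/100$ on $L$. By compactness there are $\varepsilon_0>0$ and a finite list of polynomials such that, for each pair, a polynomial $P$ from the list satisfies
\begin{equation}\label{P}
|P|>1\ \text{ within $\varepsilon_0$ of }y,\qquad|P|<1/100\ \text{ within $\varepsilon_0$ of }L .
\end{equation}
Take $c\le1/4$ and $\varepsilon$ with $8c+3\varepsilon<\varepsilon_0$.

Let $w\in U_c$, $r:=d_E(w)$, $b:=b(w)$, $L:=\varphi_b(E)$ and $y:=\varphi_b(w^*)$. For $\eta\in E$ we have $d(\eta,b)\le3d(\eta,w^*)$. So \eqref{mob} and \eqref{bw} give $d(\varphi_b(\eta),y)\ge1/9$, and therefore $\mathrm{dist}(y,L)\ge1/81$. Choose $P$ as in \eqref{P} and set
\[
Q_w(z):=\frac{\kappa_b(z)\,P(\varphi_b(z))}{\kappa_b(w)\,P(\varphi_b(w))}.
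\]
By Lemma~\ref{geom}(c) and \eqref{bw}, we have $|P(\varphi_b(w))|>1$ and $|\kappa_b(w)|\ge1/12$, while $|\kappa_b|\le4$ and $|\varphi_b|\le3$ on $U_c$. Thus
\[
|Q_w(z)|\lesssim|\kappa_b(z)|\lesssim r^2/d(z^*,b)^2 .
\]
This gives the uniform bound. After decreasing $\varepsilon$, it also gives $|Q_w(z)|\le1/2$ when $d(z^*,w^*)\ge r/\varepsilon$.

If $d_E(z)\le\varepsilon r$, then \eqref{mob} and \eqref{bw} give $d(\varphi_b(z^*),\varphi_b(\zeta_z))\le2\varepsilon$. Hence $\varphi_b(z)$ is within $3\varepsilon+8c$ of $L$, and $|Q_w(z)|\le48/100$.
\end{proof}

Each $Q_w$ gains only a fixed factor near $E$. This is enough to patch all the scales together.

\begin{Lemma}\label{weight}
For every real $t$ there is a continuous plurisubharmonic function $\psi_t$ in $U_c$ such that $\psi_t-t\log d_E$ is bounded and $i\partial\db\psi_t\gtrsim\omega$.
\end{Lemma}

\begin{proof}
With a constant $A>0$ to be chosen, put
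\begin{gather*}
u_w(z):=t\log d_E(w)+A\log|Q_w(z)|+\|z-w\|_w^2,\\
\psi_t(z):=\sup\{u_w(z):\ w\in U_c,\ |Q_w(z)|>1/2\}.
\end{gather*}
Suppose that $|Q_w(z)|>1/2$. Then $d(z^*,w^*)<d_E(w)/\varepsilon$ and $\varepsilon<d_E(z)/d_E(w)\le1+1/\varepsilon$. By Lemma~\ref{geom}(d), $\|\cdot\|_w\simeq\|\cdot\|_z$ and
\begin{equation}\label{uw}
\big|u_w(z)-t\log d_E(z)-A\log|Q_w(z)|\big|\le C_t ,
\end{equation}
where $C_t$ does not depend on $A$. Since $u_z(z)=t\log d_E(z)$ and the $Q_w$ are uniformly bounded, $\psi_t-t\log d_E$ is bounded.

Choose $A$ with $A\log(3/2)>C_t$. By \eqref{uw}, any $w$ with $1/2<|Q_w(z)|\le2/3$ has $u_w(z)<u_z(z)$. So only the $w$ with $|Q_w(z)|>2/3$ matter in the supremum. The family $\{Q_w\}$ is bounded, hence every point of $U_c$ is the center of a Euclidean ball $V\Subset U_c$ on which all the $Q_w$ oscillate by less than $1/6$. It follows that
\[
\psi_t=\sup\{u_w:\ |Q_w|>1/2\text{ on all of }V\}\qquad\text{on }V .
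\]
The functions in this family are equicontinuous on $V$. Their Levi forms are the forms $\|\cdot\|_w^2$, which dominate a fixed multiple of $\omega$ on $V$, with a constant independent of $V$. So their supremum is continuous and plurisubharmonic, and $i\partial\db\psi_t\gtrsim\omega$.
\end{proof}

Let $\Omega$ be as in Lemma~\ref{geom}(a). We use H\"ormander's theorem in the following form, see \cite{Hor} and \cite[Ch.~VIII]{Dem}. \emph{If $\phi$ is continuous on $\Omega$ with $i\partial\db\phi\ge K\omega$, and $g$ is a $\db$-closed $(0,1)$-form, then the solution of $\db v=g$ of least norm in $L^2(\Omega,e^{-\phi})$ exists and satisfies}
\begin{equation}\label{hor}
\int_\Omega|v|^2e^{-\phi}\le\frac2K\int_\Omega|g|_\omega^2\,e^{-\phi},
\end{equation}
\emph{provided that the right side is finite.} We write $\frac12D_w$ for $D_w$ shrunk by the factor $\frac12$ about $w$.

\begin{Lemma}\label{dbar}
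Let $s\ge0$, and let $g$ be a smooth $\db$-closed $(0,1)$-form on $\Omega$ with $|g|_\omega\le d_E^s$. There is a smooth solution $v$ of $\db v=g$, depending linearly on $g$, such that
\[
|v|\lesssim d_E(w)^s\quad\text{on }\tfrac12D_w,\qquad\text{uniformly in }w\in\Bc\setminus E .
\]
\end{Lemma}

\begin{proof}
For $b\in\mathcal R$ put $W_b:=|\kappa_b|^M$. By Lemma~\ref{geom}(c), $W_b$ is bounded above and below on $\Omega$, the function $\log W_b$ is pluriharmonic, and $|\db\log W_b|_\omega\le C_1$ with $C_1$ independent of $b$. Let $K:=8C_1^2$. Take $\phi:=\psi_{2s}+K'\psi_0$ with $K'$ so large that $i\partial\db\phi\ge K\omega$. As $\psi_0$ is bounded, $e^{-\phi}\simeq d_E^{-2s}$. Thus $|g|_\omega^2e^{-\phi}$ is bounded. Let $v$ be the solution of least norm in $L^2(\Omega,e^{-\phi})$. It is smooth, and it depends linearly on $g$.

The function $v$ is orthogonal to the holomorphic functions in $L^2(e^{-\phi})$. Hence $vW_b$ is orthogonal to them in $L^2(e^{-\phi}W_b^{-1})$, and in that space it is the least solution of
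\[
\db(vW_b)=W_b\,(g+v\,\db\log W_b).
\]
The weight $\phi+\log W_b$ has the same Levi form as $\phi$. So, with norms taken in $L^2(\Omega,W_be^{-\phi})$, estimate \eqref{hor} gives
\[
\|v\|\le\frac1{2C_1}\big(\|g\|+C_1\|v\|\big),\qquad\text{that is,}\quad\|v\|\le\|g\|/C_1 .
\]
The set $\{z\in U_c:\ d(z^*,b)<t\}$ has volume $\lesssim t^{2n+2}$, and $2M>2n+2$. Therefore
\[
\int_\Omega|v|^2\,W_b\,d_E^{-2s}\lesssim\int_\Omega W_b\lesssim r_b^{2n+2}.
\]

Now take $b=b(w)$. On $D_w$ we have $W_b\gtrsim1$ and $d_E\simeq d_E(w)\simeq r_b$, by Lemma~\ref{geom}(b) and \eqref{bw}. So the mean of $|v|^2$ over $D_w$ is $\lesssim d_E(w)^{2s}$. Make the affine change of variables which turns $D_w$ into $\B$. By Lemma~\ref{geom}(d), $|\db v|\lesssim d_E(w)^s$ in the new variables. We conclude by the interior estimate
\[
\sup_{|z|<1/2}|v|\lesssim\|v\|_{L^2(\B)}+\sup_\B|\db v|,
\]
which follows from the Bochner--Martinelli formula.
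\end{proof}

\subsection{Proof of the theorem.}
The implication (ii)$\Rightarrow$(iii) comes from the open mapping theorem. Lemmas~\ref{dual} and \ref{hull} give (iii)$\Rightarrow$(vi)$\Rightarrow$(i). It remains to show that (i) implies (v) and (iv) for every $s$, and that either (v), or (iv) for one $s$, implies (ii).

\medskip
\emph{{\rm(i)} implies {\rm(v)}.} Let $\mathcal A$ be a maximal subset of $\mathcal R$ with $|\varphi_a(a')|\ge1/2$ for $a\ne a'$. For $a\in\mathcal A$ choose $\eta_a\in E$ with $a=|a|\eta_a$. On $U_c$ put
\[
m_a:=r_a^{-1}|\kappa_a|^M,\qquad\Sigma:=\sum_{a\in\mathcal A}m_a .
\]
For $0\le s<1$, Lemma~\ref{geom}(c) and Lemma~\ref{count} with $N=2M-s$ give
\begin{equation}\label{sum}
\sum_{a\in\mathcal A}m_a(z)\,d(z^*,a)^s\lesssim\sum_{j\ge0}2^{j(1-s)}\big(1+2^jd_E(z)\big)^{s-3}\lesssim d_E(z)^{s-1}.
\end{equation}
By maximality, some $a\in\mathcal A$ has $|\varphi_a(b(z))|<1/2$. For this $a$ we have $r_a\simeq d(z^*,a)\simeq d_E(z)$. Together with \eqref{sum} for $s=0$, this shows that $\Sigma\simeq1/d_E$.

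Each derivative of $m_a$ is bounded by a constant times $m_a$, locally in $U_c$ and uniformly in $a$. So $\Sigma$ is smooth. Moreover $|\db m_a|_\omega\lesssim m_a$ by Lemma~\ref{geom}(c), whence $|\db\log\Sigma|_\omega\lesssim1$. Lemma~\ref{dbar} with $s=0$ provides $v$, bounded on $\B$, with $\db v=\db\log\Sigma$. The function $h:=e^{v}/\Sigma$ is holomorphic, and $|h|\simeq d_E$ in $\B$.

\medskip
\emph{{\rm(i)} implies {\rm(iv)} for every $s$.} Let $f\in\mathrm{Lip}_s(E)$ have norm $1$, and put
\[
\Phi:=\Sigma^{-1}\sum_{a\in\mathcal A}f(\eta_a)\,m_a .
\]
By \eqref{far}, $d(\eta_a,\zeta_z)\le r_a+d(a,z^*)+d_E(z)\lesssim d(z^*,a)$. So \eqref{sum} gives
\[
\Sigma(z)^{-1}\sum_a|f(\eta_a)-f(\zeta_z)|\,m_a(z)\lesssim d_E(z)^s .
\]
Therefore $|\Phi(z)-f(\zeta_z)|\lesssim d_E(z)^s$. Since $\db\Phi=\Sigma^{-1}\sum_a(f(\eta_a)-\Phi)\,\db m_a$, we also get $|\db\Phi|_\omega\lesssim d_E^s$. Solve $\db v=\db\Phi$ by Lemma~\ref{dbar}. Put $F:=\Phi-v$ on $\Omega$ and $F:=f$ on $E$. Then $F$ is holomorphic in $\Omega$, depends linearly on $f$, and
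\begin{equation}\label{F}
|F-f(\zeta_w)|\lesssim d_E(w)^s\quad\text{on }\tfrac12D_w,\qquad w\in\Bc\setminus E .
\end{equation}
In particular $F$ is continuous on $\Bc$.

Let $z,w\in\Bc$, and set $\zeta_w:=w$ if $w\in E$. If $d(z,w)\ge\frac c{400}d_E(w)$, then $d_E(w)$, $d_E(z)$ and $d(\zeta_z,\zeta_w)$ are all $\lesssim d(z,w)$. So \eqref{F} gives $|F(z)-F(w)|\lesssim d(z,w)^s$. Otherwise $z\in\frac12D_w$ by Lemma~\ref{geom}(d). Then \eqref{F} and the Schwarz lemma give
\[
|F(z)-F(w)|\lesssim d_E(w)^s\,\|z-w\|_w\lesssim d_E(w)^{s-1}d(z,w)\lesssim d(z,w)^s .
\]
Thus $F\in A^s$, and $f\mapsto F$ is a bounded linear extension operator.

\medskip
\emph{{\rm(v)} implies {\rm(ii)}.} Since $d_E(a)\ge r_a/\sqrt2$, the functions $g_a:=h/h(a)$ satisfy \eqref{ga} with $s=1$. Apply Lemma~\ref{interp}. It also gives the assertion about $H^p(\B)$.

\medskip
\emph{{\rm(iv)} for one $s$ implies {\rm(ii)}.} Let $a\in\B$. By \eqref{elem} and \eqref{mob},
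\[
|\varphi_a(z)-\varphi_a(w)|\lesssim\min\big(1,\,d(z,w)/r_a\big)\le\big(d(z,w)/r_a\big)^s\qquad(z,w\in\Bc).
\]
So the components of $\overline{\varphi_a}$ have norm $\lesssim r_a^{-s}$ in $\mathrm{Lip}_s(E)$. By the open mapping theorem they extend to functions $F_1,\dots,F_n$ of norm $\lesssim r_a^{-s}$ in $A^s$. Write $x\cdot y=\sum x_iy_i$ and put $g_a:=1-F\cdot\varphi_a$. Then $g_a(a)=1$. For $\zeta\in E$ we have $|F(\zeta)|=1$ and $F(\zeta)\cdot\varphi_a(\zeta)=|\varphi_a(\zeta)|^2=1$. Hence
\[
g_a(z)=F(\zeta)\cdot\big(\varphi_a(\zeta)-\varphi_a(z)\big)+\big(F(\zeta)-F(z)\big)\cdot\varphi_a(z).
\]
Taking $\zeta$ nearest to $z$ gives \eqref{ga}, and Lemma~\ref{interp} completes the proof. \qed

\section{Examples.}

The dimension of $E$ does not decide whether the theorem applies. The circle $\{(e^{i\theta},0,\dots,0)\}$ bounds a disc, so it fails (i). The real sphere $E=\Sp\cap\mathbb R^n$ satisfies (v) with $h=(1-z\cdot z)^{1/2}$. Indeed, for $\zeta\in E$,
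\[
1-z\cdot z=2(1-\ip z\zeta)-(z-\zeta)\cdot(z-\zeta),
\]
which gives $|h|\le2d_E$. For $z=x+iy$ we have $1-z\cdot z=1-|x|^2+|y|^2-2i\,x\cdot y$. This gives $|h|\gtrsim d(z,x/|x|)$ if $|x|\ge1/2$, and $|h|\gtrsim1$ otherwise. For $n=3$ both sets have dimension $2$ in the metric $d$. For $n\ge3$, a maximal separated sequence in $\Gamma_2(\Sp\cap\mathbb R^n)$ has $\sum(1-|a|)=\infty$, so it does not satisfy Berndtsson's condition.

A union of two polynomially convex sets need not be polynomially convex. The uniform property behaves better.

\begin{Corollary}
A finite union of uniformly polynomially convex subsets of $\Sp$ is uniformly polynomially convex. Equivalently, a finite union of interpolation sets for $A^s$ is an interpolation set for $A^s$.
\end{Corollary}

\begin{proof}
We have $\Gamma_\alpha(E_1\cup E_2)=\Gamma_\alpha(E_1)\cup\Gamma_\alpha(E_2)$. Add the functions given by (vi).
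\end{proof}

Discrete groups provide fractal examples. Let $G\subset\mathrm{Aut}(\B)$ be an infinite torsion-free discrete group with limit set $\Lambda$. Suppose that $G$ is convex cocompact, which means that $(\Bc\setminus\Lambda)/G$ is compact. Then each orbit is a separated sequence over $\Lambda$, and each $\Gamma_\alpha(\Lambda)$ has relatively compact image in $Y:=\B/G$. The manifold $Y$ is compact or has a strictly pseudoconvex boundary. By Grauert's theorem \cite{Grauert}, it is Stein if and only if it has no compact analytic subset of positive dimension. See \cite{DK} for these manifolds.

\begin{Corollary}
For such a group the following are equivalent: $Y$ is Stein; $\Lambda$ is polynomially convex; $\Lambda$ is an interpolation set for $A^s$, $0<s<1$. In that case every orbit of $G$ is $H^p(\B)$ interpolating with the LEP for $1\le p\le\infty$.
\end{Corollary}

\begin{proof}
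If $Y$ is Stein, lift to $\B$ a smooth strictly plurisubharmonic function on $Y$. A multiple of the lift satisfies the hypothesis of Lemma~\ref{hull}. So $\Lambda$ has all the properties of Theorem~\ref{main}, and in particular it is polynomially convex. If $Y$ is not Stein, it has a compact analytic subset of pure positive dimension. Its preimage is an analytic subset of $\B$ which accumulates on $\Sp$ only at points of $\Lambda$. By the maximum principle the preimage lies in $\widehat\Lambda$. Hence $\Lambda$ is not polynomially convex, and by the theorem it is not an interpolation set.
\end{proof}

\end{document}
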